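# Exact Error Exponents for Random Multiple Access with Collision Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Luo bounded the error probability of $K$-user random access, where the receiver must decode if the users' rates lie in a chosen region and report a collision otherwise. We determine the optimal error exponent of their model for every $K$, every discrete memoryless channel and every region. The converse holds for all receivers, and an explicit finite-length bound attains the exponent. Under a positivity condition we also find the exact exponents of typical and of optimally expurgated codebooks, which can be strictly larger still. The results give the full trade-off between decoding and collision errors.

## 1. Introduction

In the model of Luo and Ephremides [2] and Wang and Luo [1], each of $K$ users privately picks a rate and sends a word from a random codebook. The receiver fixes an *operation region* $R$. It must decode if the rate vector is in $R$ and report a collision otherwise. The system error probability $P_{es}$ is the largest codebook-averaged failure probability over all rate vectors and messages.

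### Previous results

- The main theorem of [1] (Theorem 2 there) bounds $P_{es}$ by Gallager-type terms. We recall its exponent $E^{\rm WL}$ in Section 6. Similar achievability bounds were later proved for compound channels, weighted errors, operation margins and decoding of a subset of users [3, 4, 5]. None comes with a matching converse.
- For two users, Farkas and Kói [6] achieve the Liu–Hughes decoding exponent at all rate pairs simultaneously, using constant-composition codes and a universal receiver. Their collision-miss probability is only shown to tend to zero. They remark, without formulas, that a collision exponent could be bought at the expense of the decoding exponent, and that expurgation helps at low rates.
- Exact ensemble-average exponents are known for the two-user multiple-access channel at known rates [7], and for single-user erasure decoding and channel detection [8, 9]. Lower bounds for decoding one of two users appear in [12].
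- Typical-code exponents are known for one user at a known rate [10, 11, 15]. For two users at known rates, [10] gives typical-code bounds and an expurgated lower bound.

### What is new

1. Theorem 1 gives matching achievability and converse results for the ensemble average, for typical codebooks and for optimally expurgated codebooks. It holds for any $K$ and also covers the extensions in [3, 4, 5].
2. Theorem 2 replaces the main theorem of [1] by an explicit bound that holds at every blocklength and is optimal up to a polynomial factor.
3. Proposition 3 shows that the improvements can be strict. In particular, expurgation can beat every ensemble-average bound, whatever the receiver.

The converses range over all receivers, and in Theorem 1(c) over all expurgations of the allowed size. They do not range over all codes; that problem contains the open problem of the reliability function. Unlike [6], we assume that the receiver knows a finite set containing the channel.

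The receiver in Section 3 adapts an erasure decoder of Telatar and Gallager [13], and the one in Section 5 is Forney's rule [14]. Union bounds over subsets of users appear in [7, 12], and two-user nested means in [7]. The typical and expurgated constraints follow the approach of [10]. The second-moment calculation is the usual one for subgraph counts [17].

## 2. Model and results

Alphabets are finite, logarithms are natural, $n$ is the blocklength and $[K]=\{1,\dots,K\}$.

### 2.1 The model

Each user has its own finite set of *modes*. A mode $\gamma$ has a rate $r(\gamma)\ge0$, an input distribution $P_\gamma$ and a codebook of $M(\gamma)=\lfloor e^{nr(\gamma)}\rfloor$ words. The *library* $\mathcal C$ consists of all the codebooks and is known to the receiver. All codewords are independent. In the **i.i.d. ensemble** a codeword has law $P_\gamma^n$. In the **constant-composition ensemble**, $P_\gamma$ is rational and a codeword is uniform on its type class.

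There is a finite set $\mathcal G$ of *states*. A state $g$ specifies modes $g_1,\dots,g_K$ and a memoryless channel $W_g(y|x_1,\dots,x_K)$. Put $P_g=\prod_kP_{g_k}$. A *hypothesis* $h=(g,w)$ is a state together with a message vector.

Fix a nonempty set $U\subseteq[K]$ of desired users and let $\mathrm{msg}(h)=(g_k,w_k)_{k\in U}$. The receiver outputs such a tuple or the collision symbol $\bot$.

We impose finitely many *requirements*. Requirement $i$ consists of a state, a real weight $a_i$ and one of three kinds:

| Kind | Acceptable outputs under $h$ |
|---|---|
| decode | $\{\mathrm{msg}(h)\}$ |
| collision | $\{\bot\}$ |
| either | $\{\mathrm{msg}(h),\bot\}$ |

Let $\varepsilon_i$ be the probability of an unacceptable output in the state of $i$, given $\mathcal C$ and with uniform messages. The optimal loss is
$$L(\mathcal C)=\min_{\text{receivers}}\sum_i e^{na_i}\varepsilon_i .$$

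The **Wang–Luo model** is the following case. The states are all mode vectors, $W_g=W$, $U=[K]$ and all $a_i=0$. The requirement is "decode" for $g\in R$ and "collision" for $g\notin R$. The ensemble in [1] is i.i.d.

### 2.2 The exponents

Two hypotheses *agree* at user $k$ if $(g_k,w_k)=(g'_k,w'_k)$. A *conflict* is a triple $\xi=(i,i',S)$, where $i,i'$ are requirements with states $g,g'$, and $S\subseteq[K]$ has complement $T$, such that:

- $g_k=g'_k$ for $k\in S$;
- for $k\in T$, either $g_k\ne g'_k$ or $r(g_k)>0$;
- one of $i,i'$ has kind "decode", and either the other has kind "collision" or $U\not\subseteq S$.

For large $n$, these conditions say that some pair of hypotheses agrees exactly on $S$, and that such a pair has disjoint acceptable sets. We assume there is at least one conflict, since otherwise $L=0$.

Such a pair uses $K+|T|$ codewords, which we index by a set $\Omega$ of *slots*. Their letters are $X=(X_k)_{k\in[K]}$ and $X'_T$, and we put $X'_S=X_S$. Slot $j$ has rate $r_j$, codebook size $M_j$ and input law $P_j$. For $A\subseteq\Omega$, let $r_A=\sum_{j\in A}r_j$ and $M_A=\prod_{j\in A}M_j$. For a set $B$ of users, $r_B,M_B$ refer to $g$ and $r'_B,M'_B$ refer to $g'$.

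Let $\pi$ be the law of $(X,X'_T,Y)$ under which the slots are independent with laws $P_j$ and $Y\sim W_g(\cdot|X)$. Define $\pi'$ in the same way with $Y\sim W_{g'}(\cdot|X')$.

Let $\mathcal Q(\xi)$ be the set of laws $Q$ that are absolutely continuous with respect to both $\pi$ and $\pi'$. For constant composition, also require slot $j$ to have marginal $P_j$ for every $j$. Writing $D(Q_Z\|\pi)$ for the divergence between the $Z$-marginals, define
$$
\begin{aligned}
c(Q)&=\max_{B\subseteq T}\{D(Q_{XX'_BY}\|\pi)-r'_B\},\\
c'(Q)&=\max_{B\subseteq T}\{D(Q_{X'X_BY}\|\pi')-r_B\},\\
v(Q)&=\max\{c(Q)-a_i,\ c'(Q)-a_{i'}\}.
\end{aligned}
$$
For nonempty $A\subseteq\Omega$, put $J(A)=D(Q_A\|\prod_{j\in A}P_j)$. We define three exponents by minimizing $v(Q)$ over all conflicts $\xi$ and all $Q\in\mathcal Q(\xi)$, subject to
$$
\begin{array}{ll}
E^{\rm av}: &\text{no further constraint},\\
E^{\rm typ}: &J(A)\le r_A\ \text{ for all }A,\\
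E^{\rm ex}: &J(A)\le r_A-\max_{j\in A}r_j\ \text{ for all }A.
\end{array}\tag{1}
$$
Each exponent is the minimum of finitely many convex programs. An empty minimum is $+\infty$.

For constant composition, $n$ runs through the multiples of a common denominator of all the $P_\gamma$ and all the vertices of the rational polytopes $\mathcal Q(\xi)$. For the i.i.d. ensemble, $n$ is unrestricted.

Parts (b) and (c) below use the following condition.

**(H)** All rates are positive, and for all $g,g',x,x'$ there is a $y$ with $W_g(y|x)W_{g'}(y|x')>0$.

**Theorem 1.**

(a) For either ensemble, $\mathbb E L(\mathcal C)=\exp\{-nE^{\rm av}+O(\log n)\}$.

(b) Under (H), for either ensemble, $-\frac1n\log L(\mathcal C)\to E^{\rm typ}$ in probability.

(c) Assume (H) and constant composition, and fix $0<\eta<1/(2K)$. Let $L_\eta(\mathcal C)$ be the least loss of any library obtained by deleting at most a fraction $\eta$ of each codebook. Then $-\frac1n\log L_\eta(\mathcal C)\to E^{\rm ex}$ in probability.

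Thus, in each of the three senses, the targets $\varepsilon_i\le e^{-na_i+o(n)}$ can be met simultaneously if and only if the corresponding exponent is nonnegative.

This determines the trade-off raised in [1] and [6]. Suppose decoding exponents $(a_g)_{g\in R}$ are feasible by themselves. Then the best collision exponent in a state $g'\notin R$ is
$$\inf\{c'(Q):\ c(Q)<a_g\},$$
where the infimum runs over conflicts between $g'$ and states $g\in R$, and over the $Q$ allowed by (1).

### 2.3 A reduced formula

Let $V=Q_{XY}$ and $V'=Q_{X'Y}$. Put
$$\Delta=D(V\|P_gW_g),\qquad I(B)=D\Big(V_{X_SX_BY}\,\Big\|\,V_{X_SY}\times\prod_{k\in B}P_{g_k}\Big),$$
and define $\Delta',I'(B)$ from $V',g'$ in the same way. The chain rule gives
$$D(Q_{XX'_BY}\|\pi)=\Delta+I'(B)+I_Q(X'_B;X_T|X_S,Y).$$
Making $X_T$ and $X'_T$ conditionally independent given $(X_S,Y)$ therefore minimizes both $c$ and $c'$. Hence
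$$
E^{\rm av}=\min_\xi\min_{V,V'}\max\Big\{\Delta+\max_{B\subseteq T}(I'(B)-r'_B)-a_i,\ \ \Delta'+\max_{B\subseteq T}(I(B)-r_B)-a_{i'}\Big\}.\tag{2}
$$
Here $(V,V')$ ranges over *feasible* pairs: $V\ll P_gW_g$, $V'\ll P_{g'}W_{g'}$ and $V_{X_SY}=V'_{X_SY}$. For constant composition, the input marginals are also prescribed.

### 2.4 An explicit bound for the Wang–Luo model

In the Wang–Luo model, symmetry lets us write every conflict as $(g,g',S)$ with $g\in R$ and $S\ne[K]$. Order $T$ as $k_1,\dots,k_b$ and choose
$$0<\lambda\le\tau_1\le\dots\le\tau_b\le1,\qquad \lambda<1.$$
Starting from $f_b=W(y|x_S,x'_T)$, average out one user at a time:
$$f_{j-1}=\Big(\sum_{x'_{k_j}}P_{g'_{k_j}}(x'_{k_j})\,f_j^{\tau_j}\Big)^{1/\tau_j}.$$
This ends with a function $f_0(x_S,y)$. Taking the supremum over orders and parameters, set
$$
F(g,g',S)=\sup\Big\{-\lambda r_T-\lambda\sum_{j}\Big(\frac1{\tau_j}-1\Big)r(g'_{k_j})-\log\sum_{x,y}P_g(x)W(y|x)^{1-\lambda}f_0(x_S,y)^\lambda\Big\}.\tag{3}
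$$

**Theorem 2.** In the i.i.d. Wang–Luo model, $\min F(g,g',S)=E^{\rm av}$. For every $n$ there is a receiver with
$$P_{es}\le\sum_{(g,g',S)}e^{-nF(g,g',S)}\le 2^K|\mathcal G|^2e^{-nE^{\rm av}}.\tag{4}$$
For large $n$, every receiver has $P_{es}\ge n^{-O(1)}e^{-nE^{\rm av}}$.

The function $F$ does not depend on whether $g'\in R$. So the optimal exponent is $\min_{g\in R}e(g)$, where $e(g)=\min_{g',S}F(g,g',S)$ does not depend on $R$. The largest operation region with exponent at least $E$ is exactly $\{g:e(g)\ge E\}$.

## 3. Proof of Theorem 1: achievability

We write $\approx,\lesssim,\gtrsim$ for relations that hold up to factors $n^{O(1)}$, uniformly over types. "With high probability" means with probability tending to one.

### 3.1 Type estimates

Fix a conflict and an $n$-type $Q\in\mathcal Q(\xi)$. Suppose $h$ is sent, and fix $h'$ agreeing with it exactly on $S$. Let $p(B)$ be the probability, over the library and the channel, that $(\mathbf x,\mathbf x'_B,\mathbf y)$ has type $Q_{XX'_BY}$. Let $q(A)$ be the probability that independent codewords in the slots $A$ have joint type $Q_A$. The method of types [16, Ch. 2] gives
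$$p(B)\approx e^{-nD(Q_{XX'_BY}\|\pi)},\qquad q(A)\approx e^{-nJ(A)}.$$
The second estimate holds for every joint type that the codewords can have. Both apply to constant composition, which is the i.i.d. law conditioned on an event of probability $n^{-O(1)}$. Consequently
$$u(Q):=\min_{B\subseteq T}M'_B\,p(B)\approx e^{-nc(Q)}.\tag{5}$$

### 3.2 The receiver

Fix a threshold $\theta$. Given $\mathcal C$ and $\mathbf y$, consider a requirement $i$ and a hypothesis $h$ in its state $g$. Call $(i,h)$ *plausible* if both of the following hold:

1. $W_g^n(\mathbf y|\mathbf x_h)>0$.
2. For every conflict $\xi=(i,i',S)$ and every $h'$ in the state of $i'$ agreeing with $h$ exactly on $S$: if the joint type $Q$ of their codewords and $\mathbf y$ lies in $\mathcal Q(\xi)$, then $c(Q)-a_i<\theta$.

Suppose $h$ is sent. Condition 1 holds almost surely. If some $h'$ produces the type $Q$, then for each $B\subseteq T$ some choice of the messages $w'_B$ produces $Q_{XX'_BY}$. By the union bound, this has probability at most $u(Q)$. Summing over conflicts and over types with $c(Q)\ge\theta+a_i$ gives
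$$\Pr\{(i,h)\text{ is not plausible}\mid h\}\lesssim e^{-n(\theta+a_i)}.\tag{6}$$

Call a library *$\theta$-separated* if $v(Q)\ge\theta$ for every $Q\in\mathcal Q(\xi)$ that arises from a conflicting pair of its hypotheses and some $\mathbf y$.

In such a library, any two plausible pairs have intersecting acceptable sets. Otherwise they would form a conflict, and condition 1 would put their joint type in $\mathcal Q(\xi)$. Condition 2, applied in both directions, would then give $v(Q)<\theta$.

Pairwise intersecting acceptable sets have a common element. Indeed, if one of them is a singleton, all contain it, and otherwise all contain $\bot$. The receiver outputs a common element, or $\bot$ if nothing is plausible. It fails requirement $i$ under $h$ only if $(i,h)$ is not plausible.

Let $G(\mathcal C)$ be the sum over $i$ of $e^{na_i}$ times the message-averaged probability, given $\mathcal C$, that the true pair is not plausible. We have shown that
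$$\mathbb EG\lesssim e^{-n\theta},\qquad L\le G\ \text{ for $\theta$-separated libraries}.\tag{7}$$

### 3.3 The three cases

**(a)** Every library is $E^{\rm av}$-separated, so (7) gives the upper bound.

For (b) and (c), let $E^{\rm typ}_\delta$ and $E^{\rm ex}_\delta$ be the minima obtained by adding $\delta>0$ to the right sides in (1). By compactness and continuity, they tend to $E^{\rm typ}$ and $E^{\rm ex}$ as $\delta\downarrow0$.

**(b)** For each conflict and each $A$, the expected number of codeword tuples in the slots $A$ with $J(A)>r_A+\delta$ is $\lesssim e^{-n\delta}$. So with high probability the library is $\theta$-separated for $\theta=E_\delta^{\rm typ}$. By (7) and Markov's inequality, $L\le e^{-n(\theta-\delta)}$ with high probability. Let $\delta\downarrow0$.

**(c)** From every tuple with $J(A)>r_A-\max_{j\in A}r_j+\delta$, delete the codeword in a slot of largest rate. The expected number of deletions from a codebook of rate $r$ is $\lesssim e^{n(r-\delta)}$. With high probability this removes at most a fraction $\eta$ of each codebook.

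The remaining library is $\theta$-separated for $\theta=E^{\rm ex}_\delta$. Deletion cannot make a surviving plausible pair implausible, and averaging over surviving messages costs a factor of at most $(1-\eta)^{-K}$. Hence $L_\eta\le(1-\eta)^{-K}G$ with high probability. Finish as in (b). ∎

## 4. Proof of Theorem 1: converse

### 4.1 A counting inequality

Fix a conflict and an $n$-type $Q\in\mathcal Q(\xi)$. A *pair* is a choice $(w,w')$ of message vectors for $g,g'$ whose hypotheses agree exactly on $S$. An *edge* is a triple $(w,w',\mathbf y)$ such that $(w,w')$ is a pair whose codewords have joint type $Q$ with $\mathbf y$.

Let $Z$ be the number of edges. Let $N(w,\mathbf y)$ and $N'(w',\mathbf y)$ count the edges containing $(w,\mathbf y)$ and $(w',\mathbf y)$ respectively. The positive numbers
$$\alpha=\frac{e^{na_i}W_g^n(\mathbf y|\mathbf x_w)}{M_{[K]}},\qquad \alpha'=\frac{e^{na_{i'}}W_{g'}^n(\mathbf y|\mathbf x'_{w'})}{M'_{[K]}}$$
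are the same for all edges, because they depend only on $Q$.

We first bound the degrees. Fix $(w,w',\mathbf y)$ and condition on values of its codewords that make it an edge. For a pair $(w,w'')$, put $B=\{k\in T:w''_k=w'_k\}$. At most $M'_{T\setminus B}$ pairs give a particular $B$.

The codewords of $w''$ for users in $T\setminus B$ are independent of the conditioned ones. By invariance under coordinate permutations, the probability that they complete the type $Q$ is the same for all $(\mathbf x,\mathbf x'_B,\mathbf y)$ of type $Q_{XX'_BY}$. It therefore equals $p(T)/p(B)$. Hence
$$\mathbb E[N(w,\mathbf y)\mid (w,w',\mathbf y)\text{ is an edge}]\le\sum_{B\subseteq T}\frac{M'_Tp(T)}{M'_Bp(B)}\le\kappa:=\frac{2^KM'_Tp(T)}{u(Q)}.$$
Define $\kappa'$ symmetrically. For $t>0$, call an edge *heavy* if $N(w,\mathbf y)>t\kappa$ or $N'(w',\mathbf y)>t\kappa'$, and *light* otherwise. By Markov's inequality, the number $H$ of heavy edges satisfies
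$$\mathbb EH\le 2\,\mathbb EZ/t.\tag{8}$$

Now take an optimal receiver, which we may assume deterministic. For each edge, its output at $\mathbf y$ fails requirement $i$ under $w$ or requirement $i'$ under $w'$. A failing endpoint $(w,\mathbf y)$ contributes $\alpha$ to the loss, so there are at most $L/\alpha$ of them. Each lies in at most $t\kappa$ light edges. The same holds on the other side, so
$$Z-H\le tL\,(\kappa/\alpha+\kappa'/\alpha').$$

For large $n$, each $w$ belongs to at least $2^{-K}M'_T$ pairs. Thus $\alpha\,\mathbb EZ\ge2^{-K}e^{na_i}M'_Tp(T)$, and (5) gives $\kappa/\alpha\lesssim e^{n(c(Q)-a_i)}\,\mathbb EZ$. With the symmetric estimate, we obtain for every library
$$L\gtrsim\frac{(Z-H)^+}{t\,\mathbb EZ}\,e^{-nv(Q)}.\tag{9}$$

Deleting codewords only increases the prior probability of each surviving message. So (9) also holds for every sublibrary, with $Z$ in the numerator replaced by the number of surviving edges.

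### 4.2 Part (a)

Every point of $\mathcal Q(\xi)$ is within $O(1/n)$ of an $n$-type in $\mathcal Q(\xi)$: write it as a convex combination of vertices and round the coefficients. This changes all the divergences by $O((\log n)/n)$.

Apply (9) with $t=4$ to such an approximation of a minimizer. Taking expectations and using (8) gives $\mathbb EL\gtrsim e^{-nE^{\rm av}}$.

### 4.3 Parts (b) and (c)

By (H), there is a $Q^\circ\in\mathcal Q(\xi)$ whose slots are independent with laws $P_j$. Mix a minimizer with a small multiple of $Q^\circ$, and approximate the result by $n$-types $Q$.

Each $J(A)$ is convex and vanishes at $Q^\circ$, and all rates are positive. So the constraints (1) now hold with a slack $\sigma>0$ that is independent of large $n$. This applies to all nonempty $A$ in case (b), and to all $A$ with $|A|\ge2$ in case (c). The value $v(Q)$ is as close to the minimum as we wish. It therefore suffices to show that, with high probability, the relevant loss is $\gtrsim e^{-nv(Q)}$.

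Take $t=n$. By (8), $H=o(\mathbb EZ)$ with high probability.

Say that a pair *matches* if its codewords have joint type $Q_\Omega$. Every matching pair lies in the same number of edges, so $Z$ is a fixed multiple of the number $Z_0$ of matching pairs. Put $z=\mathbb EZ_0$. Then $z\ge2^{-K}M_\Omega q(\Omega)$.

Condition on the codewords of one matching pair. For a second pair, let $A$ be the set of its slots that reuse codebook entries of the first pair, possibly from different slots. There are at most $2^{|A|}M_\Omega/M_A$ such pairs. Each matches with conditional probability either $0$ or $q(\Omega)/q(A)$. Since $|A|\le2K$, the conditional expected number of matching pairs with overlap $A$ is at most
$$\frac{8^Kz}{M_Aq(A)}.\tag{10}$$

**(b)** The overlap $A=\emptyset$ contributes at most $z$. For $A\neq\emptyset$ we have $M_Aq(A)\gtrsim e^{n\sigma}$. By (10), $\mathbb EZ_0^2\le(1+o(1))z^2$. Chebyshev's inequality gives $Z=(1+o(1))\mathbb EZ$ with high probability, and (9) completes the proof.

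**(c)** Let $Z_{j,m}$ count the matching pairs that use message $m$ in slot $j$. By symmetry its mean is $z/M_j$. Only overlaps $A\ni j$ occur in its second moment.

Constant composition gives $q(\{j\})=1$, so $A=\{j\}$ contributes at most $z/M_j$ to the conditional expectation. For larger $A$ we have $M_Aq(A)/M_j\gtrsim e^{n\sigma}$. By (10), $\operatorname{Var}Z_{j,m}=o((z/M_j)^2)$, uniformly in $m$. Therefore
$$\mathbb E\sum_{j\in\Omega}\sum_m\big|Z_{j,m}-z/M_j\big|=o(z),$$
and the double sum is $o(z)$ with high probability.

On this event $Z_0=(1+o(1))z$. Moreover, *every* set of at most $\eta M_j$ messages in slot $j$ meets at most $(\eta+o(1))z$ matching pairs. There are at most $2K$ slots, so every allowed sublibrary keeps at least $(1-2K\eta-o(1))\mathbb EZ$ edges. The sublibrary form of (9) completes the proof. ∎

*Remark.* A common time-sharing sequence of fixed rational type, as in [6, 10], can be included in Theorem 1. Adjoin it to every joint type, condition the input laws on it, and use only the permutations that fix it. The proofs are otherwise unchanged.

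## 5. Proof of Theorem 2

Every receiver has $P_{es}\ge\mathbb EL/|\mathcal G|$, so the converse follows from Theorem 1(a). We prove the first inequality in (4), which together with the converse gives $\min F\le E^{\rm av}$. We then prove $F\ge E^{\rm av}$. The second inequality in (4) follows by counting triples.

### 5.1 The finite-length bound

For $h=(g,w)$, put
$$\beta_h=\frac{W^n(\mathbf y|\mathbf x_h)}{\prod_kM(g_k)},\qquad \bar\beta_h=\sum_{h'\ne h}\beta_{h'},$$
where the sum includes states outside $R$. Output $h$ if $g\in R$ and $\beta_h>\bar\beta_h$. At most one $h$ qualifies. If none does, output $\bot$.

If the output is $h$, the failed hypotheses have total weight $\bar\beta_h=\min(\beta_h,\bar\beta_h)$. If it is $\bot$, they have total weight $\sum_{h:g\in R}\min(\beta_h,\bar\beta_h)$. By symmetry, the library-averaged error does not depend on the message. So
$$P_{es}\le\sum_{g\in R}\mathbb E\big[\min\{1,\bar\beta_h/\beta_h\}\mid h=(g,w)\text{ is sent}\big].$$

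Split $\bar\beta_h$ according to the competing state $g'$ and the agreement set $S$. The function $\min(1,\cdot)$ is subadditive and is at most $(\cdot)^\lambda$. The contribution of $(g,g',S)$ is therefore at most
$$\Big(\frac{M_T}{M'_T}\Big)^{\lambda}\,\mathbb E\Big[W^n(\mathbf Y|\mathbf X)^{-\lambda}\Big(\sum_{w'_T}W^n(\mathbf Y|\mathbf X_S,\mathbf X'_{w'_T})\Big)^\lambda\Big].\tag{11}$$
Given $(\mathbf X,\mathbf Y)$, the sum runs over a product of independent lists of codewords, of sizes $m_j\le M(g'_{k_j})$.

Write $\|\cdot\|_\tau=(\mathbb E|\cdot|^\tau)^{1/\tau}$. For such lists and any $f\ge0$ with nested mean $f_0$, we claim that
$$\Big\|\sum_{w_1,\dots,w_b}f(\mathbf X_{1,w_1},\dots,\mathbf X_{b,w_b})\Big\|_\lambda\le f_0\prod_jm_j^{1/\tau_j}.\tag{12}$$
To see this, write the sum as $\sum_{w_1}\Sigma_{w_1}$. Since $\lambda\le\tau_1\le1$,
$$\Big\|\sum_{w_1}\Sigma_{w_1}\Big\|_\lambda^{\tau_1}\le\mathbb E\Big(\sum_{w_1}\Sigma_{w_1}\Big)^{\tau_1}\le m_1\,\mathbb E\,\Sigma_1^{\tau_1}.$$
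Condition on $\mathbf X_{1,1}$ and apply induction on $b$, with $\tau_1$ in place of $\lambda$. This proves (12).

The nested mean of a product function under product laws factors over coordinates. Substituting (12) into (11) and using $M(\gamma)\le e^{nr(\gamma)}$ gives the first inequality in (4).

### 5.2 Evaluating $F$

We use the Gibbs variational formula, valid for any finite measure $P$, any $f\ge0$ and any $\tau>0$:
$$-\tfrac1\tau\log\sum_xP(x)f(x)^\tau=\min_V\big\{\tfrac1\tau D(V\|P)-\mathbb E_V\log f\big\}.\tag{13}$$

Put $B_j=\{k_1,\dots,k_j\}$, $\rho_j=\lambda/\tau_j$, $\ell=\mathbb E_V\log W$ and $\ell'=\mathbb E_{V'}\log W$. Apply (13) to the outer sum in (3) and to each nested mean. The term $-\log\sum(\cdots)$ in (3) becomes
$$\min_{V,V'}\Big\{\Delta+\lambda(\ell-\ell')+\sum_{j=1}^b\rho_j\big(I'(B_j)-I'(B_{j-1})\big)\Big\},$$
with the minimum over feasible pairs. If there are none, then $F=\infty$ and there is nothing to prove. For feasible pairs,
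$$\Delta+\ell-I(T)=\Delta'+\ell'-I'(T),\tag{14}$$
since both sides equal $\mathbb E_V\log[V(X_S,Y)/P_g(X_S)]$.

Set $\rho_0=1$, $\rho_{b+1}=\lambda$, $\omega_j=\rho_j-\rho_{j+1}$ and $\varphi(B)=I'(B)-r'_B$. By (14) and summation by parts, the expression in braces in (3) equals
$$\min_{V,V'}\Big\{\sum_{j=0}^b\omega_j\big(\Delta+\varphi(B_j)\big)+\lambda\big(\Delta'+I(T)-r_T\big)\Big\}.\tag{15}$$
Every probability vector $(\omega_0,\dots,\omega_b,\lambda)$ with $0<\lambda<1$ arises in this way. By continuity, the supremum may also include $\lambda=0$ and $\lambda=1$.

We claim that
$$F=\min_{V,V'}\max\Big\{\Delta+\max_{B\subseteq T}\varphi(B),\ \Delta'+I(T)-r_T\Big\}.\tag{16}$$
The functions involved are convex and continuous on the compact convex set of feasible pairs. By the minimax theorem, the right side equals the maximum of (15) when weights $\omega_B$ are allowed on *all* subsets of $T$. It remains to show that a chain of subsets suffices.

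Among the optimal weight vectors, choose one maximizing $\sum_B\omega_B|B|^2$. The function $\varphi$ is supermodular, since it is an additive set function minus a conditional entropy. Suppose two incomparable sets had positive weight. Moving equal mass from them to their union and intersection would preserve optimality and increase $\sum_B\omega_B|B|^2$. So the support is a chain, which proves (16).

Finally, fix a feasible pair. Let $B$ be an inclusion-maximal maximizer of $I(B)-r_B$ over $B\subseteq T$.

- If $B=T$, the objective in (16) equals the objective in (2), so it is at least $E^{\rm av}$.
- If $B\ne T$, then $r(g_k)>0$ for all $k\in T\setminus B$, because $I$ is nondecreasing. So $(g,g,S\cup B)$ is a conflict. Evaluate (2) for this conflict at the pair $(V,V)$. For $B_1\subseteq T\setminus B$, the inner term is $I(B\cup B_1)-I(B)-r_{B_1}\le0$. Hence $E^{\rm av}\le\Delta$, and $\Delta$ is at most the objective in (16).

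Thus $F\ge E^{\rm av}$. ∎

## 6. Comparison with the Wang–Luo bound

For fixed $(x_S,y)$, let $\langle\cdot\rangle_g$ denote the average over $x_T$ under the input laws of $g$. The exponents in [1] are
$$E_m=\sup_{0<\rho,s\le1}\Big\{-\rho r'_T-\log\sum_{x_S,y}P_g(x_S)\langle W^{1-s}\rangle_g\,\langle W^{s/\rho}\rangle_{g'}^{\rho}\Big\},$$
$$E_i=\sup_{\rho,s>0,\ \rho+s\le1}\Big\{-\rho r_T-\log\sum_{x_S,y}P_g(x_S)\langle W^{s/(s+\rho)}\rangle_g^{s+\rho}\,\langle W\rangle_{g'}^{1-s}\Big\}.$$
The exponent $E^{\rm WL}$ is the least of $E_m$ over $g,g'\in R$ and $E_i$ over $g\in R$, $g'\notin R$, where $S\ne[K]$ and $g_S=g'_S$.

**Proposition 3.** In the Wang–Luo model,
$$E^{\rm WL}\le E^{\rm av}_{\rm iid}\le E^{\rm av}_{\rm cc}\le E^{\rm typ}_{\rm cc}\le E^{\rm ex}_{\rm cc},$$
where the subscript names the ensemble. The first, third and fourth inequalities can each be strict. It can also happen that $E^{\rm WL}\le0<E^{\rm av}_{\rm iid}$.

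*Proof.* The last three inequalities hold because the feasible sets shrink. For the first, (13) and (14) give, for any feasible pair,
$$E_m\le\sup_{\rho,s}\{\Delta+s(\ell-\ell')+\rho(I'(T)-r'_T)\},$$
$$E_i\le\sup_{\rho,s}\{s\Delta+(1-s)\Delta'+\rho(I(T)-r_T)\}.$$
Using $\rho\le1-s$ in the second bound, we obtain
$$E_m\le\Delta+[I'(T)-r'_T]^+\quad\text{if }\ell\le\ell',\tag{17}$$
$$E_i\le\max\{\Delta,\ \Delta'+[I(T)-r_T]^+\}.\tag{18}$$
Both right sides are at most the objective in (2). If $g,g'\in R$, we may exchange them to arrange $\ell\le\ell'$. Hence $E^{\rm WL}\le E^{\rm av}_{\rm iid}$.

The remaining claims follow from two single-user examples. Write $\mathrm{BSC}(\delta)$ for the binary symmetric channel with crossover probability $\delta$, and also for its joint law under a uniform input.

**Example 1: the bound of [1] is trivial.** A bit is sent either weakly, through $\mathrm{BSC}(1/4)$, or strongly, through $\mathrm{BSC}(0.01)$. The receiver sees only the output bit. Mode $g$ uses uniform weak inputs at rate $0.1$, and mode $g'$ uses uniform strong inputs at rate $0.5$. Both are in $R$.

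Take $V=\mathrm{BSC}(1/4)$ and $V'=\mathrm{BSC}(0.05)$. Then $\Delta=0$, $I'(T)<0.495$ and $\ell<-0.56<-0.24<\ell'$. So (17) gives $E^{\rm WL}\le0$.

However, both rates are below their mutual informations, which exceed $0.13$ and $0.63$. In (2), either $\Delta>0$, or $\Delta=0$ and then $I(T)>r_T$. By compactness, $E^{\rm av}_{\rm iid}>0$.

**Example 2: three strict gains.** Use $W=\mathrm{BSC}(0.02)$ with uniform inputs and two rates, $r=0.01\in R$ and $r'\notin R$. Condition (H) holds. The pair $V=\mathrm{BSC}(1/6)$, $V'=\mathrm{BSC}(0.02)$ has $\Delta<0.219$, $\Delta'=0$ and $I(T)-r<0.233$. By (18), for every $r'$,
$$E^{\rm WL}<0.233.$$

*(i) The optimal receiver beats [1].* Let $r'=0.22$. Taking $\lambda=\tau_1=1/2$ in (3) gives
$$E^{\rm av}_{\rm iid}\ge-\log0.64-(r+r')/2>0.331.$$

*(ii) Typical codes beat the average.* Let $r'=0.02$. Evaluating (2) for two codewords of rate $r$ at $V=V'=\mathrm{BSC}(1/8)$ gives $E^{\rm av}_{\rm cc}\le-\log0.64-r<0.437$.

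For $E^{\rm typ}$, the constraint gives $J:=J(\Omega)\le0.03$. Pinsker's inequality gives $Q(X\ne X')\ge\frac12-\sqrt{J/2}$. Average the $B=T$ terms of $c$ and $c'$, and apply (13) with $\sum_y\sqrt{W(y|0)W(y|1)}=0.28$. This gives
$$v(Q)\ge J+\Big(\tfrac12-\sqrt{J/2}\Big)\log\frac1{0.28}-0.015.$$
The right side decreases on $[0,0.03]$, so $E^{\rm typ}_{\rm cc}>0.495$.

*(iii) Expurgation beats typical codes.* Let $r'=0.65$. This exceeds the capacity $0.595\ldots$, so $R$ contains exactly the decodable rate. Couple $V=\mathrm{BSC}(1/6)$ and $V'=\mathrm{BSC}(0.02)$ conditionally independently given $Y$. The coupling has $v(Q)<0.233$ and $J(\Omega)\le I(T)<r+r'$. So $E^{\rm av}_{\rm cc}\le E^{\rm typ}_{\rm cc}<0.233$.

For $E^{\rm ex}$, the constraint is $J(\Omega)\le0.01$, which forces $Q(X\ne X')>0.428$. Then $Q(X\ne Y)$ or $Q(X'\ne Y)$ exceeds $0.214$. The $B=\emptyset$ terms of $c$ and $c'$ give
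$$E^{\rm ex}_{\rm cc}\ge0.214\log\frac{0.214}{0.02}+0.786\log\frac{0.786}{0.98}>0.333.\qquad∎$$
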